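\documentclass[reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\setlist[enumerate,1]{label=\textup{(\roman*)}}
\newcommand{\divp}[1]{\mathcal{D}_{#1}}
\newcommand{\cube}[2]{\mathcal{Q}^{#1}_{#2}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Prob}{\mathbb{P}}
\DeclareMathOperator{\E}{\mathbb{E}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{The order dimension of divisibility on random sets}
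\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a random subset of $\{1,\dotsc,n\}$ of density $p$. We determine the Dushnik--Miller dimension of the divisibility order on $A$ up to a factor $(\log n)^{o(1)}$, for every $p$. This answers a problem of Lewis and Souza.

There is a phase transition at a density $p_c=2^{-(1+o(1))\log n/\log\log n}$. Below it, the dimension is roughly $2^k$, where $p=n^{-1/k}$. Across it, the dimension jumps from about $\log n$ to about $(\log n)^2$. Inside the jump, at $p=p_c\exp((\log n)^\gamma)$, the exponent of $\log n$ is $\max\{2\gamma,\log_2(1+2^{\gamma/2})\}$. We also confirm a conjecture of the same authors on the $t$-dimension of divisibility on $(\alpha n,n]$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The \emph{dimension} $\dim(P)$ of a poset $P$, defined by Dushnik and Miller~\cite{dm}, is the least number of chains whose product contains a copy of $P$. Write $\divp{S}$ for a set $S$ of positive integers ordered by divisibility, and let $[n]=\{1,\dotsc,n\}$. Lewis and Souza~\cite{ls} showed that $\dim(\divp{[n]})=(\log n)^{2-o(1)}$. Their lower bound and a later upper bound of Souza and Versteegen~\cite{sv} give
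\begin{equation}
\label{eq:known}
  \frac{(\log n)^2}{(\log\log n)^2}\ll\dim(\divp{[n]})
  \ll\frac{(\log n)^2\log\log\log n}{(\log\log n)^2}.
\end{equation}
Here $\log$ is the natural logarithm, and $F\ll G$ means $F=O(G)$. Arithmetic progressions and intervals were also treated in~\cite{ls}, and Haiman~\cite{haiman} greatly improved the bound for the intervals $(\alpha n,n]$.

All these sets are highly structured, and Lewis and Souza~\cite[Problem~7.3]{ls} asked what happens for a typical set. Let $A\subseteq[n]$ contain each integer independently with probability $p=p(n)>0$. How large is $\dim(\divp{A})$? We know of no earlier work on this problem. Our first result shows that there are two phases.

\begin{theorem}
\label{thm:phases}
Fix $\eps>0$ and write $p=n^{-1/k}$, where $0<k\le\infty$. The following hold with high probability.
\begin{enumerate}
\item If $4\le k\le(1-\eps)\log_2\log n$, then
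$2^k\log\log n\ll\dim(\divp{A})\ll k2^k\log\log n$.
\item If $k\ge(1+\eps)\log_2\log n$, then
$\dim(\divp{A})\gg_\eps(\log n/\log\log n)^2$.
\end{enumerate}
\end{theorem}

By~\eqref{eq:known}, part (ii) is sharp up to a factor $O_\eps(\log\log\log n)$. So the dimension climbs steadily to about $\log n$, and then jumps to nearly its largest possible value.

Our main theorem describes the jump. The critical density is given by an entropy optimisation. A \emph{random pair} is a random variable $(X,Y)$, where $X$ divides $Y$ and $Y$ divides $Q=\operatorname{lcm}(1,\dotsc,n)$. With $H$ denoting Shannon entropy, set
\begin{equation}
\label{eq:critical}
  s_c=\max_{\E\log Y\le\log n}\min\big\{H(X\mid Y),\,H(Y\mid X)\big\},
  \qquad p_c=e^{-s_c}.
\end{equation}
For a uniform edge of a bipartite graph of minimum degree $d$, both conditional entropies are at least $\log d$. Thus $1/p_c$ is a relaxation of the degeneracy of the divisor graph.

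\begin{theorem}
\label{thm:main}
We have $p_c=2^{-(1+o(1))\log n/\log\log n}$. If $\gamma\in(0,1)$ is fixed and $p=p_c\exp((\log n)^\gamma)$, then with high probability
\begin{equation*}
  \dim(\divp{A})=(\log n)^{f(\gamma)+o(1)},
  \qquad\text{where}\quad
  f(\gamma)=\max\big\{2\gamma,\ \log_2(1+2^{\gamma/2})\big\}.
\end{equation*}
\end{theorem}

The function $f$ increases from $f(0)=1$ to $f(1)=2$. It has a corner at $\gamma=0.575\dots$, where $2^{\gamma/2}$ is a root of $x^4=x+1$. Together, the two theorems cover every density. We give the empty poset dimension $1$.

\begin{corollary}
\label{cor:all}
For every $p=p(n)=n^{-1/k}$, with high probability,
\begin{equation*}
  \dim(\divp{A})=
  \begin{cases}
    \min\{2^k,\log n\}\,(\log n)^{o(1)} & \text{if } p\le ep_c,\\
    (\log n)^{f(\gamma)+o(1)} & \text{if } p=p_c\exp((\log n)^\gamma)\text{ with }\gamma=\gamma(n)\ge0.
  \end{cases}
\end{equation*}
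\end{corollary}

Indeed, we may pass to a subsequence on which the claimed exponent converges. As $\dim(\divp{A})$ is monotone in $A$, the corollary follows by comparison with slightly smaller and slightly larger densities, using~\eqref{eq:known} when $\gamma\to1$.

The exponent in Theorem~\ref{thm:main} arises as follows. For the optimal pair in~\eqref{eq:critical} and $1<c<2$, a prime of size $(\log n)^c$ divides $Y$ with probability about $(\log n)^{-2\log_2(2^c-1)}$. We spend one chain on each prime up to $(\log n)^c$. If $Y$ has about $r\ge(\log n)^\gamma$ larger prime factors, then about $r(\log n)^\gamma$ more chains deal with all but a subcritical set of integers. Balancing the two costs gives $c=f(\gamma)$. The matching lower bound comes from counting realisers.

We also settle a smaller point from~\cite{ls}. The \emph{$t$-dimension} $\dim_t$ is defined like the dimension, but using chains with at most $t$ elements. Lewis and Souza~\cite[Conjecture~7.5]{ls} conjectured that $\dim_t(\divp{(\alpha n,n]})$ is asymptotic to a constant multiple of $\log n$.

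\begin{theorem}
\label{thm:tdim}
For fixed $\alpha\in(0,1)$ and $t\ge2$, we have
$\dim_t(\divp{(\alpha n,n]})=\log_t n+O(\log\log n)$.
\end{theorem}

Section~\ref{sec:dimension} collects the facts we need about dimension, and Section~\ref{sec:phases} proves Theorem~\ref{thm:phases}. We analyse~\eqref{eq:critical} in Section~\ref{sec:critical}, and prove the two halves of Theorem~\ref{thm:main} in Sections~\ref{sec:upper} and~\ref{sec:lower}. Theorem~\ref{thm:tdim} is proved in Section~\ref{sec:tdim}.

Throughout, we abbreviate
\begin{equation*}
  \ell=\log n,\qquad \lambda=\log\log n,
\end{equation*}
and assume that $n$ is large. The letter $q$ always denotes a prime, $v_q$ is the $q$-adic valuation, $\tau$ is the divisor function, and $h$ is the binary entropy function.

\section{Dimension of posets}
\label{sec:dimension}

Say that a monotone map $\varphi$ from a poset $P$ to a chain \emph{separates} the pair $(x,y)$ if $\varphi(x)>\varphi(y)$. Then $\dim(P)$ is the least number of monotone maps needed to separate all pairs with $x\not\le y$. The maps can be taken to be linear extensions, in which case they form a \emph{realiser}.

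Let $\cube{m}{1,j}$ consist of the subsets of $[m]$ of size $1$ or $j$, and let $\cube{m}{[0,j]}$ consist of those of size at most $j$, both ordered by inclusion. The following bounds are due to Dushnik~\cite{dushnik}, Spencer~\cite{spencer} and Kierstead~\cite{kierstead}, respectively. See also \cite[Section~3]{ls} and \cite[Section~3]{sv}.

\begin{theorem}
\label{thm:cube}
Let $2\le j<m$.
\begin{enumerate}
\item If $j\ge2\sqrt m$, then $\dim(\cube{m}{1,j})\ge m-\sqrt m$.
\item We have $\dim(\cube{m}{[0,j]})\ll j2^j\log\log m$.
\item If $j<\log_2\log_2m-\log_2\log_2\log_2m$, then $\dim(\cube{m}{1,j})\ge2^{j-2}\log_2\log_2m$.
\end{enumerate}
\end{theorem}

A graph is \emph{$d$-degenerate} if each of its nonempty subgraphs has a vertex of degree at most $d$. The next lemma is a variant of a standard random argument, which goes back to F\"uredi and Kahn~\cite{fk}.

\begin{lemma}
\label{lem:degenerate}
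Let $P$ be a poset with at most $n$ elements, let $B\subseteq P$, and let $d\ge1$. Suppose that the pairs $x<y$ with $y\in B$ form a $d$-degenerate graph. Then $O(d^2\log n)$ monotone maps separate all pairs $(x,y)$ with $x\not\le y$ and $y\in B$.
\end{lemma}
\begin{proof}
Assign each edge to one of its ends, so that each vertex receives at most $d$ edges. Choose $U\subseteq P$ and $R\subseteq B$ independently, each containing each element independently with probability $1/(d+1)$. Let $R^*$ be the set of $y\in R\setminus U$ such that no edge $x<y$ assigned to $y$ has $x\in U$. Let $\varphi$ be $0$ on the downset generated by $R^*$, and $1$ elsewhere.

Given $x\not\le y$ with $y\in B$, consider the event that $x\in U$, $y\in R\setminus U$, no edge $x'<y$ assigned to $y$ has $x'\in U$, and no edge $x<y'$ assigned to $x$ has $y'\in R$. These conditions are compatible, so the event has probability at least $e^{-3}(d+1)^{-2}$. It implies that $\varphi(x)=1$ and $\varphi(y)=0$. A union bound over the pairs shows that $O(d^2\log n)$ independent copies of $\varphi$ suffice.
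\end{proof}

\section{The two phases}
\label{sec:phases}

Away from the critical density, it is enough to compare $\divp{A}$ with suborders of the hypercube. We use repeatedly that $A$ misses a given set of size at least $\ell^2/p$ with probability at most $e^{-\ell^2}=o(1/n)$.

\begin{proof}[Proof of Theorem~\ref{thm:phases}]
We begin with the upper bound in (i). Let $j=\lceil k\rceil$. By the standard estimate $\sum_{y\le n}\tau(y)^j\le n(1+\ell)^{2^j}$, the expected number of $y\in A$ with at least $j$ proper divisors in $A$ is at most
\begin{equation*}
  p^{j+1}n(1+\ell)^{2^j}\le\exp\big(-\ell/k+2\ell^{1-\eps}\log(1+\ell)\big)=o(1).
\end{equation*}
If there is no such $y$, then mapping each element to its set of divisors in $A$ embeds $\divp{A}$ in $\cube{n}{[0,j]}$. Now apply Theorem~\ref{thm:cube}(ii).

For the lower bound, let $j=\lfloor k\rfloor-2$ and $N=n^{1/(k-1/2)}\le p^{-8/7}$. As $pN\ge n^{1/(2k^2)}$, with high probability $A$ contains $m=\lceil n^{1/(3k^2)}\rceil$ primes not exceeding $N$. A product of $j$ such primes is at most $np^{3/2}$, and there are more than $\ell^2/p$ primes $z\in(N,p^{-3/2}]$. So with high probability, each such product becomes an element of $A$ on multiplication by some such $z$. This gives a copy of $\cube{m}{1,j}$ in $\divp{A}$. Since $\log\log m=(1-o(1))\lambda$, Theorem~\ref{thm:cube}(iii) applies.

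For (ii), we may assume that $\eps<1$. Put $L=\ell/\lambda$, so that $1/p\le2^{L/(1+\eps)}$. Let $M$ be the product of the first $\lfloor(1-\eps/2)L\rfloor$ primes. Then $M\le n^{1-\eps/3}$ and $\tau(M)\ge\ell^2/p$. Put $J=\lfloor\eps L/30\rfloor$ and choose $J^2$ primes in $(\ell^2,2\ell^2]$. A product of $2J$ of them is at most $n^{\eps/7}$. With high probability, for each chosen prime $q$, the set $A$ contains $q$ times a divisor of $M$. Likewise, for each set $S$ of $2J$ chosen primes, it contains $zM\prod_{q\in S}q$ for some prime $z\in(2\ell^2,n^{\eps/7}]$. These elements form a copy of $\cube{J^2}{1,2J}$, and Theorem~\ref{thm:cube}(i) finishes the proof.
\end{proof}

\section{The critical density}
\label{sec:critical}

We now study~\eqref{eq:critical}. As in Ramanujan's treatment of superior highly composite numbers~\cite{ramanujan}, Lagrange multipliers split the problem into one problem for each prime.

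A \emph{local pair} at a prime $q\le n$ is a random pair of integers $(a,b)$ with $0\le a\le b\le v_q(Q)$. Note that $v_q(Q)\le2\ell$. A random pair $(X,Y)$ has local pairs $(v_q(X),v_q(Y))$. Making them independent preserves $\E\log Y$ and does not decrease either conditional entropy. So the maximum in~\eqref{eq:critical} is attained by a pair $(X^*,Y^*)$ whose local pairs $(a_q^*,b_q^*)$ are independent.

\begin{lemma}
\label{lem:multipliers}
We have $s_c=(\log2+o(1))\ell/\lambda$. Moreover, there are $\mu=(\log2+o(1))/\lambda$ and $0<\beta\le(1+o(1))\mu$ such that each $(a_q^*,b_q^*)$ maximises
\begin{equation*}
  \Phi_q(a,b)=H(a\mid b)+\beta H(b\mid a)-\mu(\log q)\E b
\end{equation*}
among local pairs at $q$. The maxima $g_q\ge0$ satisfy $\sum_qg_q=(1+\beta)s_c-\mu\ell$, and
$H(X^*\mid Y^*)=H(Y^*\mid X^*)=s_c$.
\end{lemma}
\begin{proof}
Let $y$ divide $Q$. The primes up to $\ell/\lambda^2$ contribute $O(\ell/\lambda^2)$ to $\log\tau(y)$, and the others contribute at most $\log2\cdot\log y/\log(\ell/\lambda^2)$. As $H(X\mid Y)\le\E\log\tau(Y)$, the upper bound on $s_c$ follows.

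Now fix $t>0$ and $t'\in(0,1]$. Let $M$ be the product of the primes up to $t\ell$, let $X$ be a uniform divisor of $M$, and let $Y=MZ$, where $Z$ is an independent uniform prime in $(t\ell,n^{t'}]$. Then
\begin{equation}
\label{eq:test}
\begin{gathered}
  H(X\mid Y)=(t\log2+o(1))\ell/\lambda,\qquad H(Y\mid X)=(t'+o(1))\ell,\\
  \E\log Y=(t+t'+o(1))\ell.
\end{gathered}
\end{equation}
Taking $t+t'<1$ with $t$ close to $1$ gives the lower bound on $s_c$.

Conditional entropy is concave in the joint law. So by the separating hyperplane theorem there are $\alpha,\beta,\mu\ge0$, not all zero, such that all random pairs satisfy
\begin{equation}
\label{eq:lagrange}
  \alpha\big(H(X\mid Y)-s_c\big)+\beta\big(H(Y\mid X)-s_c\big)\le\mu(\E\log Y-\ell).
\end{equation}
Put $\alpha'=\alpha\log2/\lambda$ and normalise so that $\alpha'+\beta+\mu=1$. By~\eqref{eq:test}, any limit point of $(\alpha',\beta,\mu)$ as $n\to\infty$ satisfies $(\alpha'-\mu)(t-1)+(\beta-\mu)t'\le0$ for all $t,t'$ as above. Hence it has $\alpha'=\mu\ge\beta$. Rescaling so that $\alpha=1$ gives the stated estimate for $\mu$ and upper bound for $\beta$.

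The pair $(X^*,Y^*)$ must give equality in~\eqref{eq:lagrange}, with each of the three terms equal to zero. Entropies are additive over independent local pairs, so each $(a_q^*,b_q^*)$ maximises $\Phi_q$, and $\sum_q g_q$ is as stated. The constant pair $(0,0)$ shows that $g_q\ge0$.

It remains to show that $\beta>0$. If $\beta=0$, then $b_q^*$ is supported on the maximisers of $\log(j+1)-\mu j\log q$. Thus it is constant unless $q^\mu=(j+2)/(j+1)$ for some integer $j\ge0$. This forces $j=O(\lambda)$, so it holds for $O(\lambda)$ primes. But then $s_c\le H(Y^*)=O(\lambda)$, which is false.
\end{proof}

Write $(a,b)=(a_q^*,b_q^*)$ for the moment. If an outcome of probability zero shares a coordinate with an outcome of positive probability, then moving a small mass $\delta$ onto it increases $\Phi_q$ by an amount of order $\delta\log(1/\delta)$. It follows that every outcome $(i,j)$ has positive probability. Setting the derivatives of $\Phi_q$ in all these probabilities equal to each other, and averaging to identify their common value, we obtain
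\begin{equation}
\label{eq:stationary}
  \Prob(a=i\mid b=j)\,\Prob(b=j\mid a=i)^\beta=e^{-g_q}q^{-\mu j}.
\end{equation}
Choosing $i$ with $\Prob(a=i\mid b=j)\ge1/(j+1)$ gives the tail bound
\begin{equation}
\label{eq:tail}
  \Prob(b_q^*=j)\le(j+1)\big((j+1)q^{-\mu j}\big)^{1/\beta}.
\end{equation}

The next lemma identifies $\beta$, which is the source of the term $\gamma/2$ in $f$. It also shows that complete bipartite subgraphs of the divisor graph are far from optimal.

\begin{lemma}
\label{lem:beta}
We have $\mu/\beta\to2$. Moreover, uniformly for integers $M\le n$,
\begin{equation}
\label{eq:gap}
  \log\tau(M)+\beta\log(n/M)\le(1+\beta)s_c-\ell^{1-o(1)}.
\end{equation}
\end{lemma}
\begin{proof}
Pass to a subsequence on which $\beta/\mu\to\rho\in[0,1]$. Let $q_0=2^{1/\mu}=\ell^{1+o(1)}$ and write $q=\xi q_0$, so that $q^\mu=2\xi^\mu$. Put $\Delta_q=H(b_q^*)-H(a_q^*)$. By Lemma~\ref{lem:multipliers},
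\begin{equation}
\label{eq:balance}
  \sum_q\Delta_q=H(Y^*\mid X^*)-H(X^*\mid Y^*)=0.
\end{equation}
Fix a large $K$, and note that $1/\beta\ge\lambda$ and $\mu/\beta\ge0.9$. We have $\Delta_q=O(\lambda)$ for all $q$, and~\eqref{eq:tail} gives $\E b_q^*=O(1)$, and hence $\Delta_q=O(1)$, for $q>\sqrt\ell$. So the primes with $\xi<1/K$ contribute $O(q_0/(K\lambda))$ to~\eqref{eq:balance}.

For $\xi\ge1/K$ and $j\ge2$, the right side of~\eqref{eq:tail} is at most $(j+1)\,0.9^{j\lambda}\min\{1,\xi^{-1.8}\}$. Replacing these outcomes by $(0,0)$ therefore changes $\E b_q^*$ and all entropies by $O(\ell^{-1/10}\min\{1,\xi^{-3/2}\})$. This error is $o(\mu)$, and its sum over $q$ is $o(q_0/\lambda)$. What remains is a local pair with $b\le1$, described by $\theta=\Prob(b=1)$ and $\eta=\Prob(a=1\mid b=1)$. For any such pair, $H(b)-H(a)=h(\theta)-h(\theta\eta)$ and
\begin{equation*}
  \frac{\Phi_q}{\mu}=-\frac{\theta(\log2-h(\eta))}{\mu}
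  +\frac\beta\mu\big(h(\theta)+\theta h(\eta)-h(\theta\eta)\big)-\theta\log\xi.
\end{equation*}

Suppose that $1/K\le\xi\le K$. Then $\theta(\log2-h(\eta))=O(\mu)$, so we may replace $\eta$ by $1/2$ in the other terms at a cost of $o(1)$. With $G(\theta)=h(\theta)-h(\theta/2)$, we get
\begin{equation}
\label{eq:limit}
  g_q/\mu=\max_{0\le\theta\le1}\big(\rho G(\theta)+\rho\theta\log2-\theta\log\xi\big)+o(1),
\end{equation}
and our $\theta$ attains this maximum up to $o(1)$. Substituting $\theta=1-\sin\phi$ gives $G'(\theta)=\log\tan\phi$, so $G$ is strictly concave. If $\rho>0$, the unique maximiser $\theta(\xi)$ is given by $\xi=(2\tan\phi)^\rho$. If $\rho=0$, it is $1$ for $\xi<1$ and $0$ for $\xi>1$. In both cases $\Delta_q=G(\theta(\xi))+o(1)$, uniformly for $\xi\in[1/K,K]$ bounded away from $1$.

If $\xi>K$, then $\theta\le2\xi^{-\mu/\beta}\le1/2$ by~\eqref{eq:tail}, so $0\le h(\theta)-h(\theta\eta)\le h(2\xi^{-\mu/\beta})$. We now apply the prime number theorem to~\eqref{eq:balance} and let $K\to\infty$. This shows that
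\begin{equation*}
  I(\rho)=\int_0^\infty G(\theta(\xi))\,d\xi
  =2^\rho\int_0^{\pi/2}(\tan\phi)^\rho\log(\tan\phi)\cos\phi\,d\phi
\end{equation*}
is at most $0$, with equality if $\rho<1$. The second expression comes from writing $G(\theta)=\int_0^\theta G'$ and using Fubini's theorem. The last integral is strictly increasing in $\rho$. It vanishes at $\rho=1/2$, where its integrand is odd under $\phi\mapsto\pi/2-\phi$. Hence $\rho=1/2$.

Finally, let $g_q^0$ be the maximum of $\log(j+1)-\mu j\log q$ over $0\le j\le v_q(Q)$. Local pairs with $b$ constant show that $g_q^0\le g_q$. For $1\le\xi\le2$ we have $g_q^0=0$, while $g_q\gg\mu$ by~\eqref{eq:limit}, since $G'(0)=\infty$. So $\sum_q(g_q-g_q^0)\ge\ell^{1-o(1)}$. As $\beta\le\mu$, the left side of~\eqref{eq:gap} is at most $\mu\ell+\sum_qg_q^0$, and~\eqref{eq:gap} follows.
\end{proof}

We turn to the primes that are polynomially larger than $\ell$. For these, put
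\begin{equation*}
  \nu_q=2\big(q^\mu e^{-2\beta}-1\big)^{-1/\beta}.
\end{equation*}

\begin{lemma}
\label{lem:large}
Fix $c\in(1,2)$, put $\gamma_c=2\log_2(2^c-1)$, and let $\ell^c<q\le n$.
\begin{enumerate}
\item We have $\nu_q\le\ell^{-\gamma_c+o(1)}(\ell^c/q)^{3/2}$.
\item If a local pair at $q$ has $\theta=\Prob(b\ge1)\ge\nu_q$, then $\Phi_q\le-\frac\beta2\theta\log(\theta/\nu_q)$. In particular, $\Prob(b_q^*\ge1)\le\nu_q$.
\item If $q\le2\ell^c$, then $\Prob(a_q^*=b_q^*=1)=\ell^{-\gamma_c+o(1)}$ and $\Prob(a_q^*=1\mid b_q^*=1)\le4/5$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from $q^\mu e^{-2\beta}-1\ge(q/\ell^c)^\mu(2^c-1+o(1))$, together with $\mu/\beta\to2$ and $1/\beta=(2+o(1))\lambda/\log2$.

For (ii), apply Gibbs' inequality to the law of $b$ given $a$. When $a\ge1$, use the weights $e^{-j}$ for $j\ge1$. When $a=0$, use $1-\theta/2$ for $j=0$ and $\theta e^{-j}/2$ for $j\ge1$. This gives
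$H(b\mid a)\le\theta+\E b+\Prob(a=0<b)\log(2/\theta)$.
Maximising over the law of $a$ given $b$, we find that
\begin{equation*}
  \Phi_q\le\sum_{j\ge1}\Prob(b=j)\Big[\log\big(j+(2/\theta)^\beta\big)+\beta(1+j)-\mu j\log q\Big].
\end{equation*}
The bracket decreases in $j$, since $\mu\log q>1/2+\beta$. At $j=1$, it vanishes when $\theta=\nu_q$, and its derivative in $\log\theta$ is at most $-\beta/2$. This proves the inequality, and the last claim of (ii) holds because $g_q\ge0$.

For (iii), we use~\eqref{eq:stationary}, in which $q^{-\mu}=2^{-c}+o(1)$. By (i) and (ii), the outcome $(0,0)$ has probability $1-o(1)$, so $e^{-g_q}=1-o(1)$. Let $\eta=\Prob(a_q^*=1\mid b_q^*=1)$. The outcomes $(1,1)$ and $(0,1)$ show that both $\eta$ and $1-\eta$ are at least $2^{-c}-o(1)>1/5$. The outcome $(0,1)$ then gives
\begin{equation*}
  \Prob(b_q^*=1\mid a_q^*=0)^\beta=\frac{2^{-c}+o(1)}{1-\eta}\ge\frac{1-o(1)}{2^c-1}.
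\end{equation*}
So $(0,1)$, and hence $(1,1)$, has probability at least $\ell^{-\gamma_c-o(1)}$. The matching upper bound follows from (i) and (ii).
\end{proof}

\section{The upper bound in the critical window}
\label{sec:upper}

In this section and the next, we fix $\gamma\in(0,1)$ and a sufficiently small $\eps>0$, and put
\begin{equation*}
  u=\ell^\gamma,\qquad p=p_ce^u,\qquad c=f(\gamma)\in(1,2).
\end{equation*}
Then $c\ge2\gamma$ and $\gamma_c\ge\gamma$, with equality in at least one of these. We first deal with all integers outside an exceptional set $B$, which is too thin to support a near-optimal random pair.

\begin{lemma}
\label{lem:exceptional}
There are a set $B\subseteq[n]$ and $O(\ell^{c+2\eps})$ monotone maps on $\divp{[n]}$ with the following properties. The maps separate every pair $(x,y)$ with $x\nmid y$ and $y\notin B$. Every random pair with $Y\in B$ satisfies
\begin{equation}
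\label{eq:subcritical}
  \big(H(X\mid Y)+\log p\big)+\beta\big(H(Y\mid X)+\log p\big)<-1.
\end{equation}
\end{lemma}
\begin{proof}
Let $w=\ell^{\gamma+\eps}$ and $r=\lceil\ell^{c-\gamma+\eps}\rceil\ge w$. Choose $d=\lceil4(r+1)w\rceil$ independent uniform linear orders on the primes in $(\ell^c,e^{3w}]$. Call a set $S$ of primes larger than $\ell^c$ \emph{bad} if it contains a prime larger than $e^{3w}$, or if there is $q\in(\ell^c,e^{3w}]$ such that none of the orders puts $q$ above all of $S\setminus\{q\}$. Supersets of bad sets are bad.

Let $S_0$ contain each $q\in(\ell^c,n]$ independently with probability $\nu_q$. By Lemma~\ref{lem:large}(i), $\E|S_0|\le\ell^{c-\gamma+o(1)}=o(r)$, so $\Prob(|S_0|>r)\le e^{-w}$. By the same estimate, $S_0$ contains a prime larger than $e^{3w}$ with probability at most $e^{-w}$. A set for which neither event occurs is bad with probability at most $e^{3w}e^{-d/(r+1)}\le e^{-w}$. So we can fix the orders in such a way that
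\begin{equation}
\label{eq:badprob}
  \Prob(S_0\text{ is bad})\le3e^{-w}.
\end{equation}

Let $S(y)$ be the set of prime factors of $y$ larger than $\ell^c$, and let $B$ be the set of $y\le n$ with $S(y)$ bad. Our maps are the valuations $v_q$ for $q\le\ell^c$, the indicator of having a prime factor larger than $e^{3w}$, and one map for each of the $d$ orders. The latter lists the valuations from the top prime down, and the lists are compared lexicographically. Suppose that $y\notin B$ and $v_q(x)>v_q(y)$. If $q\in(\ell^c,e^{3w}]$, then $(x,y)$ is separated by an order that puts $q$ above $S(y)\setminus\{q\}$. Otherwise it is separated by one of the other maps.

Now let $(X,Y)$ be a random pair with $Y\in B$ and local pairs $(a_q,b_q)$. Write $\cF_q=(b_{q'})_{q'<q}$ and $\theta_q=\Prob(b_q\ge1\mid\cF_q)$. By the chain rule,
\begin{equation*}
  H(X\mid Y)\le\sum_qH(a_q\mid b_q,\cF_q),\qquad
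  H(Y\mid X)\le\sum_qH(b_q\mid a_q,\cF_q).
\end{equation*}
Apply Lemmas~\ref{lem:multipliers} and~\ref{lem:large}(ii) to each local pair conditioned on $\cF_q$. Since $g_q\ge0$ and $\log Y\le\ell$, we get
\begin{equation}
\label{eq:penalty}
  H(X\mid Y)+\beta H(Y\mid X)\le(1+\beta)s_c-\tfrac\beta2K,
  \qquad K=\sum_{q>\ell^c}\E\big[\theta_q\log_+(\theta_q/\nu_q)\big],
\end{equation}
where $\log_+=\max\{\log,0\}$.

Using independent extra randomness, enlarge $S(Y)$ to a set $S_1$ which, given the past, contains $q$ with probability $\max\{\theta_q,\nu_q\}$. For $\theta\ge\nu$, the relative entropy of a Bernoulli($\theta$) variable with respect to a Bernoulli($\nu$) variable is at most $\theta\log(\theta/\nu)$. By the chain rule and convexity, the relative entropy of $S_1$ with respect to $S_0$ is thus at most $K$. But $S_1$ is always bad, so~\eqref{eq:badprob} gives $K\ge w-\log3$. By~\eqref{eq:penalty}, the left side of~\eqref{eq:subcritical} is at most $(1+\beta)u-\frac\beta2(w-\log3)$, which tends to $-\infty$.
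\end{proof}

We will show that the comparabilities below $B$ form a graph of small degeneracy on $A$. The first step is to rule out small dense subgraphs.

\begin{lemma}
\label{lem:sparse}
With high probability, every nonempty $U\subseteq A$ with $|U|\le\ell^2$ spans fewer than $\ell^\eps|U|^{1+\eps}\le\ell^{3\eps}|U|$ comparable pairs.
\end{lemma}
\begin{proof}
Let $U$ be a smallest counterexample, with $m$ elements and $E$ comparable pairs, and let $\kappa=8^{-1/\eps}$. Any $C\subseteq U$ that meets at least half of the pairs has $|C|>\kappa m$. Otherwise, adding $|C|$ random elements of $U$ to $C$ would give a smaller set spanning, on average, at least $E|C|/(2m)\ge\ell^\eps(2|C|)^{1+\eps}$ pairs.

Put $\delta=\ell^{-\eps/2}$ and $J=\lceil1/\delta\rceil$. Give the elements of $U$ independent uniform labels in $[0,1]$, and let $R$ be the set of those with label at most $\delta$. For $y\in U$, let $M(y)$ be the least common multiple of the $J$ proper divisors of $y$ in $R$ with the lowest labels, or of all of them if there are fewer. Define the \emph{defect} of a comparable pair $x<y$ to be $\log(x/\gcd(x,M(y)))$.

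Suppose that $y$ has $d(y)$ proper divisors in $U$, and that a prime power $q^i$ divides exactly $j\ge1$ of them. Then $q^i\nmid M(y)$ with probability at most $(1-\delta)^j+(1-j/d(y))^J$. So its expected contribution to the defects at $y$ is at most $(1/\delta+d(y)/J)\log q$. Summing, the expected total defect is at most $\ell(m/\delta+\delta E)\le2\delta\ell E$. Fix labels for which $|R|\le3\delta m$ and the total defect is at most $6\delta\ell E$. Then at least half of the pairs have defect at most $12\delta\ell$.

Let $g=\ell^{1-\eps/4}$. By~\eqref{eq:gap}, every $M\le n$ has $pn/M\le e^{-g}$ or $p\tau(M)\le e^{-g}$. We define a set $\cC(R)$, which depends only on $R$. Consider each $M\le n$ that is the least common multiple of at most $J$ elements of $R$. If $pn/M\le e^{-g}$, put all multiples of $M$ in $[n]$ into $\cC(R)$. Otherwise, put in all products of a divisor of $M$ and an integer at most $e^{12\delta\ell}$. Then
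\begin{equation*}
  p|\cC(R)|\le(\ell^2+1)^Je^{12\delta\ell-g}\le e^{-g/2}.
\end{equation*}
Each pair of defect at most $12\delta\ell$ has an end in $\cC(R)$, so $|A\cap\cC(R)|>\kappa m$. The probability that this holds for some $m\le\ell^2$ and some $R\subseteq[n]$ with $|R|\le3\delta m$ is at most
$\sum_{m\ge1}(n+1)^{3\delta m}e^{-g\kappa m/2}=o(1)$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Take $B$ from Lemma~\ref{lem:exceptional}. Let $\Gamma$ be the bipartite graph with lower class $[n]$ and upper class a disjoint copy of $B$, in which $y\in B$ is joined to its proper divisors. Let $j$ be real. Applying~\eqref{eq:subcritical} to a uniform edge shows that no nonempty subgraph has all upper degrees at least $e^j/p$ and all lower degrees at least $e^{-(j+1)/\beta}/p$. By deleting vertices one at a time, we can therefore assign each edge to one of its ends so that upper vertices receive fewer than $e^j/p$ edges, and lower vertices receive fewer than $e^{-(j+1)/\beta}/p$.

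Do this for each $j$ in the sequence
\begin{equation*}
  2^I,\ \dotsc,\ 4,\ 2,\ 1,\ -\tfrac12,\ -1,\ -2,\ \dotsc,\ -2^I,
  \qquad I=\lceil\log_2\ell\rceil.
\end{equation*}
Every edge goes to its upper end at the first term, and to its lower end at the last. So for some consecutive terms $j>j'$, it goes to its upper end at $j$ and to its lower end at $j'$. This splits $\Gamma$ into $O(\lambda)$ pieces. In each piece, with $v=|j|\ge1/2$, one class has degrees at most $e^{-v}/p$ and the other has degrees at most $e^{2v/\beta}/p$. Call these classes \emph{light} and \emph{heavy}. The light class is the lower one if $j>0$, and the upper one if $j<0$.

Fix a piece, and put $D=\lceil2/\beta+6\lambda\rceil$. Consider the trees built from one heavy vertex by $\lceil\ell\rceil$ steps of the following kind: add a light neighbour of an existing heavy vertex, together with $D$ of its neighbours. We require the vertices to be distinct integers. There are $O(\ell\lambda)\le\ell^2/2$ of them. The expected number of such trees in $A$ is at most
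\begin{equation*}
  n\big(\ell^2e^{2v/\beta}e^{-Dv}\big)^{\lceil\ell\rceil}\le n\ell^{-\ell}.
\end{equation*}
So with high probability no piece has such a tree in $A$, and the conclusion of Lemma~\ref{lem:sparse} holds.

We claim that each piece then induces an $8\ell^{4\eps}$-degenerate graph on $A$. If not, a random bipartition gives a subgraph of minimum degree at least $\ell^{4\eps}$ whose light and heavy classes are disjoint subsets of $A$. Grow a tree in it for as long as possible. The process stops in fewer than $\lceil\ell\rceil$ steps, at a set $U$ at least half of which is heavy. Let $Z$ be the set of light vertices outside $U$ with a neighbour in $U$. Since we are stuck, each of them has at least $\ell^{4\eps}-D$ neighbours in $U$. If $|Z|\ge|U|$, add $|U|$ vertices of $Z$ to $U$, and otherwise add all of $Z$. Either way, we get at most $2|U|$ vertices spanning at least $\ell^{4\eps}|U|/2$ edges. This contradicts Lemma~\ref{lem:sparse}.

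Hence the comparabilities of $\divp{A}$ with upper end in $B$ form an $O(\lambda\ell^{4\eps})$-degenerate graph. Lemmas~\ref{lem:degenerate} and~\ref{lem:exceptional} now give $\dim(\divp{A})\ll\ell^{c+2\eps}+\ell^{1+9\eps}$. As $c>1$ and $\eps$ is arbitrary, we are done.
\end{proof}

\section{The lower bound in the critical window}
\label{sec:lower}

We want to turn the optimal random pair into a dense subgraph of the divisor graph. Concentration inequalities would lose a factor of about $\exp(\sqrt\ell)$ in the degrees, which is too much when $\gamma<1/2$. We use the following lemma instead.

\begin{lemma}
\label{lem:mean}
There is an absolute constant $C$ such that, if $N\ge2$ and $Z_1,\dotsc,Z_N$ are independent random vectors in $[0,M]^4$ with sum $Z$, then
$\Prob(\|Z-\E Z\|_\infty\le CM)\ge N^{-C}$.
\end{lemma}
\begin{proof}
Divide $[0,NM]^4$ into $N^4$ cubes of side $M$. Call a cube popular if it contains $Z$ with probability at least $N^{-5}$. The other cubes have total probability at most $1/N$. So by Carath\'eodory's theorem, $\E Z$ is within $O(M)$ of a convex combination of the centres of five popular cubes, say with weights $t_1,\dotsc,t_5$. Take five independent copies $(Z_i^j)_{i\le N}$ of our sequence. With probability at least $N^{-25}$, the sum of the $j$th copy lies in the $j$th cube for every $j$.

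Stromquist and Woodall~\cite{sw} proved that, given $r$ finite non-atomic measures on an interval and $t\in[0,1]$, some union of at most $r$ intervals carries a proportion $t$ of each measure. Apply this four times, each time to the part that remains, to the twenty measures on $[0,N]$ whose densities on $[i-1,i]$ are the coordinates of the $Z_i^j$. After rounding endpoints, we get a map $\chi\colon[N]\to[5]$ that changes value $O(1)$ times, such that $\sum_iZ_i^{\chi(i)}$ is within $O(M)$ of $\sum_jt_j\sum_iZ_i^j$. On the event above, this is within $O(M)$ of $\E Z$. There are only $N^{O(1)}$ such maps, and for each fixed $\chi$, the sum $\sum_iZ_i^{\chi(i)}$ has the law of $Z$.
\end{proof}

Let $\cP$ be the set of primes in $(\ell^c,2\ell^c]$. We next adjust the optimal pair, to leave some room below $n$.

\begin{lemma}
\label{lem:adjust}
There is a random pair $(X,Y)$ with independent local pairs $(a_q,b_q)$ such that:
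\begin{enumerate}
\item $b_q=0$ for $q>\ell^{10}$, and always $b_q\log q\le\lambda^3$. Every possible local outcome has probability at least $\ell^{-100}$, and $(0,0)$ is always possible.
\item $\E\log Y\le\ell-u/2$, $H(X\mid Y)\ge\log(1/p)+u/2$, and $H(Y)\ge H(X)-o(u)$.
\item For $q\in\cP$, we have $\Prob(a_q=b_q=1)=\ell^{-\gamma+o(1)}$, $\Prob(b_q=0)\ge1/2$, and $\Prob(a_q=1\mid b_q=1)\le4/5$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with $(X^*,Y^*)$. Replace by $(0,0)$ all local outcomes with $q>\ell^{10}$, and all those of probability less than $\ell^{-50}$. By~\eqref{eq:tail}, this removes the outcomes with $b_q\log q>\lambda^3$. There are $O(\ell^{12})$ outcomes with $q\le\ell^{10}$, and Lemma~\ref{lem:large} controls the larger primes, so all entropies change by $o(1)$.

If $\gamma_c=\gamma$, then (iii) holds by Lemma~\ref{lem:large}. Otherwise $c=2\gamma$ and $\gamma_c>\gamma$. In that case, for $q\in\cP$, we instead give each of $(0,1)$ and $(1,1)$ probability $\ell^{-\gamma}/\lambda^2$, and put the remaining mass on $(0,0)$. Both before and after this change, $\cP$ contributes $o(u)$ to $\E\log Y$ and to all entropies.

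Finally, replace each local pair by $(0,0)$ independently with probability $u/\ell$. This multiplies $\E\log Y$ and $H(X\mid Y)$ by $1-u/\ell$. By concavity, it multiplies $H(Y\mid X)$ by at least this factor. Since $s_c=o(\ell)$ and $H(Y)-H(X)=H(Y\mid X)-H(X\mid Y)$, we obtain (ii).
\end{proof}

The rest of the proof is a union bound over realisers, in the spirit of the lower bounds for random posets due to Erd\H{o}s, Kierstead and Trotter~\cite{ekt}.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $d=\lfloor\ell^{c-2\eps}\rfloor$ and $r=\ell^{c-\gamma-\eps}$. We show that $\dim(\divp{A})>d$ with high probability.

Take $(X,Y)$ from Lemma~\ref{lem:adjust}, with law $\psi$. Let $W_j$ be the set of possible pairs $(x,y)$ for which each of
\begin{equation}
\label{eq:stats}
  \log y,\qquad-\log\Prob(X=x),\qquad-\log\Prob(Y=y),\qquad-\log\psi(x,y)
\end{equation}
is within $(C+j)\lambda^3$ of its mean. Lemma~\ref{lem:mean}, with $M=\lambda^3$, gives $\psi(W_0)\ge\ell^{-O(1)}$. Hence there is $j=O(\lambda)$ with $\psi(W_{j+1})\le2\psi(W_j)$. Put $W=W_j$. On $W$, the quantities~\eqref{eq:stats} are within $O(\lambda^4)$ of their means. In particular, the set $\cX$ of first coordinates of pairs in $W$ has size at most $\exp(H(X)+O(\lambda^4))$. Define
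\begin{align*}
  \cP(x,y)&=\{q\in\cP:v_q(x)=v_q(y)=1\},\\
  F(y)&=\{x:(x,y)\in W,\ |\cP(x,y)|\ge r\}.
\end{align*}
Since $\E|\cP(X,Y)|=\ell^{c-\gamma+o(1)}$, Chernoff's bound gives $\Prob(|\cP(X,Y)|<r)\le e^{-r}=o(\psi(W))$.

We may assume that $A\supseteq A_1\cup A_2$, where $A_1$ and $A_2$ are independent random sets of density $p/2$. Let $V=\cX\cap A_1$. By Chernoff's bound, with high probability
\begin{equation}
\label{eq:chernoff}
  p|T|/4-\ell^2\le|T\cap V|\le p|T|+\ell^2
\end{equation}
holds for $T=\cX$ and for all the sets
\begin{equation*}
  T=\{x\in F(y):|\cP(x,y)\cap S|\le r/4\}
  \quad\text{and}\quad
  T=\{x\in F(y):S\subseteq\cP(x,y)\},
\end{equation*}
where $y\le n$ and $S$ is a set of prime factors of $y$. Indeed, there are $O(n^2)$ such sets. Fix such an $A_1$.

Now fix any $d$ linear orders on $V$. Call $N\in[n]$ \emph{forbidden} if there is $x\in V$ with $x\nmid N$ such that, in each of the orders, some divisor of $N$ lies above $x$. If the orders are the restrictions of a realiser of $\divp{A}$, then $A$ contains no forbidden integer. We will show that
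\begin{equation}
\label{eq:forbidden}
  \text{at least $|\cX|e^{u/5}$ integers are forbidden.}
\end{equation}

\emph{Leading primes.} Given an integer $y_0$ and $i\in[d]$, consider the elements of $V$ that divide $y_0q$ for some $q\in\cP$. If there are any, choose $q_i(y_0)\in\cP$ so that the highest of them in the $i$th order divides $y_0q_i(y_0)$. Call a prime factor $q$ of $y$ \emph{leading for $y$} if $q=q_i(y/q)$ for some $i$. If $(x,y)\in W$ and $q\in\cP(x,y)$, then $(x/q,y/q)\in W_{j+1}$ and $\psi(x,y)\le\ell^{-\gamma+o(1)}\psi(x/q,y/q)$. Therefore
\begin{equation*}
  \sum_{(x,y)\in W}\psi(x,y)\,\big|\{q\in\cP(x,y):q\text{ is leading for }y\}\big|
  \le d\ell^{-\gamma+o(1)}\psi(W_{j+1})=o\big(r\psi(W)\big).
\end{equation*}
Let $F'(y)$ be the set of $x\in F(y)$ for which at most $r/4$ primes of $\cP(x,y)$ are leading for $y$. Then $\Prob(X\in F'(Y))\ge\psi(W)/2$. Call $y$ \emph{good} if $\Prob(X\in F'(y)\mid Y=y)\ge\psi(W)/4$. The good $y$ have total probability at least $\psi(W)/4$, so there are at least $\exp(H(Y)-O(\lambda^4))\ge|\cX|e^{-o(u)}$ of them.

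\emph{Exposed primes.} Fix a good $y$, and put $\Lambda=pe^{H(X\mid Y)}\ge e^{u/2}$. Given $Y=y$, each $x\in F(y)$ has probability $\exp(-H(X\mid Y)+O(\lambda^4))$. So~\eqref{eq:chernoff} gives
\begin{equation}
\label{eq:many}
  |F'(y)\cap V|\ge\Lambda e^{-O(\lambda^4)}.
\end{equation}
Also, $\Prob(S\subseteq\cP(X,y)\mid Y=y)\le(4/5)^{|S|}$ for any set $S$ of primes. Hence, by~\eqref{eq:chernoff} again,
\begin{equation}
\label{eq:few}
  \big|\{x\in F(y)\cap V:S\subseteq\cP(x,y)\}\big|\le\Lambda e^{-\lambda^5/5}
  \qquad\text{whenever }|S|\ge\lambda^5.
\end{equation}
For $x\in F(y)\cap V$, say that an order \emph{exposes} $q\in\cP(x,y)$ at $x$ if $q$ divides every divisor of $y$ in $V$ that lies above $x$. In a given order, consider the lowest $x$, if any, at which at least $\lambda^5$ primes are exposed. Applying~\eqref{eq:few} to these primes shows that at most $\Lambda e^{-\lambda^5/5}$ elements have that many exposed primes. Comparing with~\eqref{eq:many}, we find $x\in F'(y)\cap V$ at which each of the $d$ orders exposes fewer than $\lambda^5$ primes.

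At least $3r/4$ primes in $\cP(x,y)$ are not leading for $y$. So one of them, say $q$, is exposed at $x$ by at most $2d\lambda^5/r=o(u/\lambda)$ orders. Let $I$ be the set of indices of these orders, and put
\begin{equation*}
  y'=\frac yq\prod_{i\in I}q_i(y/q).
\end{equation*}
Since $q$ is not leading and $v_q(y)=1$, we have $q\nmid y'$, and so $x\nmid y'$. If $i\notin I$, then some divisor of $y/q$ lies above $x$ in the $i$th order. If $i\in I$, then the element used to define $q_i(y/q)$ divides $y'$ and lies above $x$.

It follows that $y'z$ is forbidden for every prime $z\in(e^{u/4},2e^{u/4}]$. Note that $y'z\le n$, because $\log y\le\ell-u/2+O(\lambda^4)$ and the product over $I$ is $e^{o(u)}$. An integer arises as $y'z$ from at most $e^{o(u)}$ pairs $(y,z)$, since there are at most that many choices for $z$, $q$ and the product. Thus at least $|\cX|e^{u/4-o(u)}$ integers are forbidden, which proves~\eqref{eq:forbidden}.

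\emph{The union bound.} By~\eqref{eq:chernoff} and~\eqref{eq:many}, we have $p|\cX|\ge\ell^2$ and $|V|\le2p|\cX|$. So there are at most $n^{d|V|}\le\exp(2\ell^3p|\cX|)$ choices for the $d$ orders. For each of them, $A_2$ avoids all forbidden integers with probability at most $\exp(-p|\cX|e^{u/5}/2)$. Hence with high probability, $\divp{A}$ has no realiser of size $d$.
\end{proof}

\section{The \texorpdfstring{$t$}{t}-dimension of divisibility on \texorpdfstring{$(\alpha n,n]$}{(an,n]}}
\label{sec:tdim}

Lewis and Souza~\cite[Lemma~6.1]{ls} showed that a poset with $m$ elements, each lying below at most $D$ others, has $2$-dimension at most $\lceil2e(D+2)\log m\rceil$. Their conjecture follows by applying this bound to small pieces of the interval.

\begin{proof}[Proof of Theorem~\ref{thm:tdim}]
The lower bound follows by counting elements. For the upper bound, put two integers in the same class if they have the same valuation at every prime $q\ge1/\alpha$. Elements of different classes are incomparable in $\divp{(\alpha n,n]}$. A class has at most $(1+\log_2n)^{1/\alpha}$ elements, each lying below at most $1/\alpha$ others. So it embeds in $\{0,1\}^{d_1}$, where $d_1=O(\lambda)$ does not depend on the class.

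The largest level of $[t]^{d_2}$ is an antichain of size at least $t^{d_2}/(td_2)$, which exceeds $n$ for some $d_2=\log_tn+O(\lambda)$. Labelling the classes with distinct elements of this antichain embeds $\divp{(\alpha n,n]}$ in $\{0,1\}^{d_1}\times[t]^{d_2}$.
\end{proof}

\section{Open questions}
\label{sec:open}

Our results determine the exponent of $\log n$, but not the exact order of growth. The factor $k$ in Theorem~\ref{thm:phases}(i) is the gap between the bounds of Spencer and Kierstead. At $p=1$, our methods add nothing to~\eqref{eq:known}, and they do not address the conjecture of Lewis and Souza that $\dim_2(\divp{[n]})=O(\dim(\divp{[n]}))$.

The first natural step is to sharpen the error term at the critical density itself.

\begin{question}
Is $\dim(\divp{A})=(\log n)(\log\log n)^{O(1)}$ with high probability when $p=p_c$?
\end{question}

Lemma~\ref{lem:exceptional} spends one long chain on each small prime, and the $2$-dimension does not allow this. Our lower bounds apply to it unchanged.

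\begin{problem}
Determine $\dim_2(\divp{A})$ up to a factor $(\log n)^{o(1)}$ for every $p$.
\end{problem}

\end{document}
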